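\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ms}{m^{(s)}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Strong invariance of Gibbs measures for Schr\"odinger equations on the real line beyond the quintic power}
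\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $i\partial_tu=-\partial_x^2u+|u|^{p-1}u$ on the real line has an almost surely defined flow preserving its Gibbs measure when $2\le p<2+\sqrt{93/5}\approx6.31$. Every random weak solution whose law at each time is the Gibbs measure is given by this flow, and the periodic dynamics converge to it. Non-convex potentials with the same growth are allowed. Cacciafesta and de Suzzoni obtained invariant weak solutions without uniqueness, and the strong theory of Bourgain and of Bringmann and Staffilani stops at $p=5$. The proof uses an interaction Morawetz functional supported where the solution is dense, and an energy estimate with weights defined by an optimisation over sets of peaks.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Introduction}

We construct the Gibbs dynamics of nonlinear Schr\"odinger equations on $\R$ for a range of nonlinearities that includes mass-supercritical ones.

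The equation is
\begin{equation}\label{nls}
i\partial_tu=-\partial_x^2u+F(u),\qquad F(z)=V'(|z|^2)z,
\end{equation}
and the model case is $F(z)=|z|^{p-1}z$. Its Gibbs measure $\rho$ is formally proportional to
$$
\exp\Big(-\int_\R|\partial_xu|^2+|u|^2+V(|u|^2)\Big)\,du .
$$
Samples of $\rho$ are rough, unbounded and stationary in $x$, and the equation has infinite speed of propagation. The question is whether $\rho$-almost every datum nevertheless has a well-defined evolution.

On the circle, the theory goes back to Lebowitz, Rose and Speer \cite{LRS} and to Bourgain \cite{B94}. On the line, Bourgain \cite{B00} treated the cubic equation as a limit of periodic problems. Cacciafesta and de Suzzoni \cite{CdS} considered the more general equations $\partial_tu=J(-\partial_x^2u+F(u))$, with $J$ skew-symmetric and $V$ of polynomial growth. Using the compactness method of \cite{BTT}, they found a random weak solution whose law at each time is $\rho$. Their theorem leaves open whether this solution is determined by its initial value, so it gives no flow. See \cite{BL} for a weak result on the plane. For integrable equations, invariant measures on the line were obtained in \cite{KMV,FKV}. The recent global results \cite{Kl,KWXZ} for non-decaying data also use integrability, and concern the cubic equation with bounded data.

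The best strong result for \eqref{nls} that we know of is due to Bringmann and Staffilani \cite{BS}. For $F(z)=|z|^{p-1}z$ and $3\le p\le5$, they prove that suitably coupled periodic solutions converge almost surely to a solution that preserves $\rho$. The exponent $5$ is the limit of their argument for the following reason. On $[-R,R]$, a sample of $\rho$ has size $(\log R)^{2/(p+3)}$. Gronwall's lemma for the difference of two solutions therefore costs a factor
\begin{equation}\label{loss}
\exp\big(C|t|(\log R)^{2(p-1)/(p+3)}\big),
\end{equation}
while the error made by localising to $[-R,R]$ is only a negative power of $R$. If $p>5$, then \eqref{loss} exceeds every power of $R$, however short the time.

We go past this threshold. In what follows, a \emph{solution} is a continuous function on $\R^2$ that satisfies \eqref{nls} in the sense of distributions. Spaces of continuous functions carry the topology of locally uniform convergence, and $\rho_L$ is the $L$-periodic Gibbs measure.

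\begin{theo}\label{main}
Let $V$ satisfy Assumption \ref{assumV} with
$$
2\le p<p_*:=2+\sqrt{93/5}=6.31\ldots
$$
There exist a Borel set $\Sigma\subset C(\R)$ with $\rho(\Sigma)=1$ and a group of Borel maps $\psi(t):\Sigma\to\Sigma$, $t\in\R$, with the following properties.
\begin{enumerate}
\item For every $f\in\Sigma$, $t\mapsto\psi(t)f$ is a solution with initial value $f$. Each $\psi(t)$ preserves $\rho$.
\item Let $X$ be a random solution, and assume that for some constant $A$ the law of $X(t)$ is at most $A\rho$ for all $t$. Then almost surely $X(t)=\psi(t)X(0)$ for all $t$.
\item Let $f_L$ and $f$ be random functions on one probability space, with laws $\rho_L$ and $\rho$. Let $u_L$ be the periodic solution issued from $f_L$, and let $u(t)=\psi(t)f$. If $f_L\to f$ in probability in $C(\R)$, then $u_L\to u$ in probability in $C(\R^2)$. If moreover
$$
\Prob\Big(\sup_{|x|\le L^\varepsilon}|f_L-f|>L^{-\varepsilon}\Big)\le CL^{-\varepsilon}
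$$
for some $\varepsilon>0$, then there is $\varepsilon'>0$ such that for all $T$,
$$
\Prob\Big(\sup_{|t|\le T,\ |x|\le L^{\varepsilon'}}|u_L-u|>L^{-\varepsilon'}\Big)\le C_TL^{-\varepsilon'} .
$$
In that case the convergence is almost sure along dyadic $L$.
\end{enumerate}
\end{theo}

\begin{remark}
The theorem covers $|u|^{p-1}u$ for $5<p<p_*$, for instance $|u|^5u$. It requires no convexity, so it also covers nonlinearities such as $|u|^4u-c|u|^2u$ with $c>0$.
\end{remark}

\begin{remark}
For $J=\pm i$ and these potentials, the second item rules out the non-uniqueness left open in \cite[Remark 1.1]{CdS}. Joint continuity of $X$ is not a restriction. The increment bound of Lemma \ref{lem-incr} uses only the equation and the laws of $X(t)$, and it provides a jointly continuous version.
\end{remark}

\begin{remark}
We obtain no strong result for other operators $J$, nor for $p\ge p_*$. In particular the septic equation is not covered. We do not expect $p_*$ to be optimal. It comes from the Morawetz estimate, Proposition \ref{prop-mor}, and plays no other role.
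\end{remark}

Our strategy is to replace \eqref{loss} by $\exp(C(\log R)^{1-\sigma})$ for some $\sigma>0$. Put $E=\log R$. When $p>5$, peaks with $|u|^{p-1}\ge E$ do occur in $[-R,R]$. We use the equation to show that they are short-lived, and then that the difference of two solutions cannot profit from many of them.

The first step starts from the interaction Morawetz estimate \cite{CKSTT}, in the one-dimensional form of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT}. There one differentiates $\int aj$, where $j$ is the momentum density and $a(x)=\int_{-\infty}^x|u|^2$. Here the mass is infinite, and so is the energy of every interval. We mollify $u$, and control the resulting error with the quadratic commutator bound of Constantin, E and Titi \cite{CET}. We then take for $a(x)$ a smoothed version of
$$
m_+\,\Big|\Big\{s>0:\ \frac1s\int_{x-s}^x|u|^2>m_+\Big\}\Big|,
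$$
where $m_+$ is a large threshold. This weight keeps the positive terms of the classical identity at the peaks, and it vanishes where the solution has typical size. The background therefore contributes nothing, even after summing over a very long region. Morawetz weights whose scale follows the solution in time appear in \cite{Do}. We have not seen the weight above elsewhere.

The second step refines the localised mass estimate of \cite{B00,BS}, from which we keep the truncation at frequency $R$ on a window of length $R$. We give each dyadic frequency its own weight. The weights record the largest amplification available from a set of peaks, minus a price for the distances between them. The counting involved is of the type used for greedy lattice animals \cite{CGGK}. High frequencies are handled by a normal form correction in the spirit of \cite{Sh}. The flow is then obtained from weak existence and pathwise uniqueness, as in the Yamada--Watanabe argument \cite{YW}.

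The next subsection contains the assumptions, the notation and two probabilistic lemmas. In Section 2, we construct weak solutions and reduce Theorem \ref{main} to a regularity statement and a stability statement. Section 3 proves these two statements.

\subsection{Assumptions and notations}

We write $\an x=\sqrt{1+x^2}$. We fix a non-negative $\eta\in C_c^\infty((-1,1))$ with integral $1$ and set $\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$. Convolutions are in $x$.

\paragraph{Assumptions on the equation.}

\begin{assum}\label{assumV}
The function $V\in C^1([0,\infty))$ is real, and $F$ is $C^1$ on $\C=\R^2$. For some $c,C>0$,
\begin{gather*}
|DF(z)-DF(z')|\le C(1+|z|+|z'|)^{p-2}|z-z'|,\\
P(m):=mV'(m)-V(m)\ge c\,m^{(p+1)/2}-C .
\end{gather*}
\end{assum}

It follows that $|V(m)|+|P(m)|\lesssim1+m^{(p+1)/2}$. Since $(V/m)'=P/m^2$, we also have $V(m)\ge c'm^{(p+1)/2}-C'$. Finally, $\partial_zF=\frac14\Delta_z[V(|z|^2)]$ is real.

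\paragraph{Notations on measures.}
For $L\ge2$, let $\mu_L$ be the law of
$$
L^{-1/2}\sum_{n\in\Z}\frac{g_n}{\an{2\pi n/L}}\,e^{2\pi inx/L},
$$
where the $g_n$ are independent complex Gaussians with $\E|g_n|^2=1$. We set $d\rho_L=Z_L^{-1}e^{-\int_0^LV(|f|^2)}d\mu_L(f)$.

We use the Feynman--Kac description of these measures, for which we refer to \cite{Si}. Let $\cT=-\frac14\Delta_z+U$ on $L^2(\C)$, where $U(z)=|z|^2+V(|z|^2)-e_0$ and $e_0$ is chosen so that $\inf\operatorname{spec}\cT=0$. The operators $e^{-x\cT}$, $x>0$, are trace class, and $0$ is a simple eigenvalue with a positive normalised eigenfunction $\Omega$.

Let $\Phi_1,\dots,\Phi_n$ be non-negative functionals of the restrictions of $f$ to successive intervals of length $\delta$, separated by gaps $d_1,\dots,d_{n-1}\ge0$. Let $\mathsf B$ be the Brownian motion with generator $\frac14\Delta_z$, and put
$$
K_ig(z)=\E_z\big[\Phi_i(\mathsf B)\,e^{-\int_0^\delta U(\mathsf B)}g(\mathsf B_\delta)\big],\qquad K=K_1e^{-d_1\cT}K_2\cdots e^{-d_{n-1}\cT}K_n .
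$$
Then
\begin{equation}\label{FK}
\int\prod_i\Phi_i\,d\rho=\an{\Omega,K\Omega},\qquad
\int\prod_i\Phi_i\,d\rho_L=\frac{\Tr(Ke^{-d_n\cT})}{\Tr e^{-L\cT}},
\end{equation}
where $d_n>0$ is the length of the rest of the period. The first formula defines $\rho$. As $x\to\infty$, $e^{-x\cT}$ converges in trace norm to the projection on $\Omega$. Hence the finite-dimensional distributions of $\rho_L$ converge to those of $\rho$.

\paragraph{Parameters.}
Let $\lambda=\frac2{5(p_*-1)}<\frac1{10}$. Given a large integer $E$ and $0<\sigma<\frac1{100}$, we set
\begin{gather*}
R=e^E,\qquad \ell=E^\lambda,\qquad N=\lceil E^{1-\lambda}\rceil,\\
m_-=(NE^\sigma)^{2/(p+1)},\qquad m_+=E^\sigma m_-,\qquad H_0=E^{(1-\sigma)/(p-1)} .
\end{gather*}
We fix $\sigma$ so small that, for large $E$,
\begin{equation}\label{param}
\ell^{5/2}\le H_0,\qquad m_+\le E^{-2\sigma}H_0^{(9-p)/2},
\end{equation}
and so that $\frac{1-\sigma}{p-1}>\frac2{p+3}$ if $p<5$. To see that \eqref{param} can be achieved, compare exponents at $\sigma=0$. The first inequality is strict because $p<p_*$. The second is strict when
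$$
(9-p)(p+1)-4(1-\lambda)(p-1)>0 .
$$
The left-hand side is concave in $p$ and positive at $p=1$. At $p=p_*$ it equals $-p_*^2+4p_*+\frac{73}5=0$.

Let $D$ be the power of $2$ in $[E^d,2E^d)$, where $d\ge6p^2$ depends only on $p$ and is fixed in the proof of Proposition \ref{prop-mor}. We define the blocks
$$
J_k=[kD,(k+1)D),\qquad \tilde J_k=J_{k-1}\cup J_k\cup J_{k+1}.
$$
Implicit constants may depend on $V$, $p$, $\sigma$, a time $T\ge1$ and the constant $A$ of Theorem \ref{main}. They never depend on $E$ or on the solution. We always take $E$ large in terms of the same data.

\paragraph{Norms and regular solutions.}
For $z=(t,x)$, let $|z|_*=|t|^{1/2}+|x|$, and put
$$
\|u\|_{\mathcal C(\mathcal O)}=\sup_{\mathcal O}|u|+\sup_{z\ne z'\in\mathcal O}\frac{|u(z)-u(z')|}{|z-z'|_*^{1/3}} .
$$
For an interval $I$, let $q_I(f)=|I|^{-1}(\osc_If)^2+\int_I|f|^{p+1}$, where $\osc_If$ is the diameter of $f(I)$. We write $q_i$ when $I=[i/N,(i+1)/N]$. The excess energy of a block is
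$$
Q_k(f)=\sum_{i:\ i/N\in J_k}\big(q_i(f)-\log^2E\big)_+ .
$$
For a set of integers $S=\{k_1<\dots<k_n\}$, let $h(S)=\sum_{i<n}\log(1+k_{i+1}-k_i)$. The function $h$ is translation invariant and increasing for inclusion, and
\begin{equation}\label{h}
h(S)\ge(|S|-1)\log2,\qquad h(S\cup\{k'\})\le h(S)+\log(1+|k-k'|)\quad\text{if }k\in S .
\end{equation}

\begin{definition}
A solution $u$ is \emph{$(T,E)$-regular} if
\begin{align}
\|u\|_{\mathcal C([-T,T]\times[k-1,k+1])}&\le(E+\log\an k)^p&&\text{for all }k\in\Z,\label{R1}\\
\sum_{k\in S}Q_k(u(t))&\le(E+h(S))\log E&&\text{for all }|t|\le T,\ S\subset\Z\cap[-2R^2,2R^2].\label{R2}
\end{align}
\end{definition}

\paragraph{Some probabilistic estimates.}
In the next two lemmas, $\nu$ is $\rho$ or $\rho_L$, and the constants are independent of $L$.

\begin{lemma}\label{lem-prod}
There are $\gamma,C>0$ with the following property. Let $I_1,\dots,I_n$ be intervals of length $\delta\le1$ with disjoint interiors. If $\nu=\rho_L$, assume that they lie in an interval of length $L-1$. Then
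$$
\int\exp\Big(\gamma\sum_iq_{I_i}\Big)d\nu\le C^{n+1}.
$$
\end{lemma}

\begin{proof}
Take $\Phi_i=e^{\gamma q_{I_i}}$ in \eqref{FK}. For small $\gamma$ we have $U\ge\gamma|z|^{p+1}-C$. Hence $K_i$ is dominated by the convolution with a measure of mass
$$
e^C\,\E_0\exp\big(\gamma\delta^{-1}(\osc_{[0,\delta]}\mathsf B)^2\big).
$$
This mass is independent of $\delta$ by scaling, and finite for small $\gamma$. So $\|K\|_{L^2\to L^2}\le C^n$. In the periodic case we also use $\Tr e^{-d_n\cT}\le\Tr e^{-\cT}$ and $\Tr e^{-L\cT}\ge1$.
\end{proof}

Since $\sup_I|f|^2\lesssim1+q_I(f)$ when $|I|=1$, the case $n=1$ gives, for $r\ge2$,
\begin{equation}\label{mom}
\|f(x)\|_{L^r(\nu)}\lesssim\sqrt r,\qquad\|f(x)-f(y)\|_{L^r(\nu)}\lesssim\sqrt{r|x-y|}.
\end{equation}

\begin{lemma}\label{lem-incr}
Let $X$ be a random solution such that the law of $X(t)$ is at most $A\nu$ for all $t$. For $r\ge36$ and $k\in\Z$,
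$$
\|X(z)-X(z')\|_{L^r(\Prob)}\lesssim r^{p/2}|z-z'|_*^{1/2},\qquad
\big\|\,\|X\|_{\mathcal C([-T,T]\times[k-1,k+1])}\big\|_{L^r(\Prob)}\lesssim r^{p/2}.
$$
\end{lemma}

\begin{proof}
Increments in $x$, and increments with $|t-t'|\ge1$, are covered by \eqref{mom}. For $\delta\le1$ and at each point, \eqref{mom} gives $\|X-\eta_\delta*X\|_{L^r}\lesssim\sqrt{r\delta}$. Since $\eta_\delta''$ has mean zero, it also gives
$$
\|\partial_t(\eta_\delta*X)\|_{L^r}=\|\eta_\delta''*X-\eta_\delta*F(X)\|_{L^r}\lesssim\sqrt r\,\delta^{-3/2}+r^{p/2}.
$$
The choice $\delta=|t-t'|^{1/2}$ proves the first bound.

The second follows by Kolmogorov's chaining. The grid of mesh $4^{-n}$ in $t$ and $2^{-n}$ in $x$ has $O(8^n)$ points in the rectangle. Its largest increment between neighbours thus has $L^r$ norm $O(2^{3n/r-n/2}r^{p/2})$. After multiplication by $2^{n/3}$, this is summable uniformly in $r\ge36$.
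\end{proof}

\section{The compactness method and the reduction to regularity and stability}

\subsection{The compactness method}

The following existence result is essentially that of \cite{BTT,CdS}. We include the proof because our assumptions and topology are different.

\begin{proposition}\label{prop-ex}
For each $L\ge2$ there is a random $L$-periodic solution with law $\rho_L$ at every time. There is also a random solution with law $\rho$ at every time. A periodic solution is determined by its initial value.
\end{proposition}

\begin{proof}
Let $\pi_n$ be the projection on the frequencies $2\pi k/L$, $|k|\le n$. On its range, $i\partial_tu=-\partial_x^2u+\pi_nF(u)$ is a Hamiltonian ODE that conserves $\int_0^L|u|^2$. It is therefore globally solvable. By Liouville's theorem it preserves the probability $\rho_{L,n}$ proportional to $e^{-\int_0^LV(|f|^2)}d(\pi_n)_*\mu_L$.

These densities are bounded uniformly in $n$, so \eqref{mom} holds for $\rho_{L,n}$ with constants depending on $L$. Moreover $\rho_{L,n}\to\rho_L$ weakly, since $\pi_nf\to f$ uniformly for $\mu_L$-almost every $f$. By translation invariance and the boundedness of $\pi_n$ on $L^{36}(0,L)$, the $L^{36}(\rho_{L,n})$ norm of $\pi_nF(f)(x)$ is bounded uniformly in $n$ and $x$. The proof of Lemma \ref{lem-incr}, with $r=36$, then shows that the stationary solutions of the ODE are tight in $C(\R^2)$. By the theorems of Prokhorov and Skorohod, we may assume that a subsequence converges almost surely and locally uniformly. The limit is a periodic solution with law $\rho_L$ at every time.

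Lemma \ref{lem-incr} is uniform in $L$, so these periodic solutions are in turn tight. Any limit as $L\to\infty$ is a solution with law $\rho$ at every time.

Finally, periodic solutions are bounded on bounded time intervals. Their uniqueness follows from Duhamel's formula and Gronwall's lemma in $L^2(0,L)$.
\end{proof}

We will use the Lusin--Souslin theorem \cite[Section 15.A]{Ke}: a continuous injection from a Borel subset of a Polish space into a Polish space has a Borel image and a Borel inverse. With Proposition \ref{prop-ex}, it shows that $u_L$ in Theorem \ref{main} is a well-defined random solution with law $\rho_L$ at every time.

\subsection{Reduction to regularity and stability}

\begin{proposition}\label{prop-reg}
Let $\nu=\rho$, or $\nu=\rho_L$ with $L\ge R^3$. Let $X$ be a random solution such that the law of $X(t)$ is at most $A\nu$ for all $t$. If $E$ is large, then $X$ is $(T,E)$-regular with probability at least $1-R^{-1}$.
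\end{proposition}

\begin{proposition}\label{prop-stab}
Let $E$ be large, and let $u,\tilde u$ be $(T,E)$-regular solutions such that $|u(0,x)-\tilde u(0,x)|\le R^{-1}$ for $|x|\le R^2$. Then
$$
|u(t,x)-\tilde u(t,x)|\le R^{-1/20}\qquad\text{for }|t|\le T,\ |x|\le R^{1/3}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be the set of solutions that, for each integer $T$, are $(T,E)$-regular for all large $E$. Being $(T,E)$-regular is a closed condition, so $\mathcal G$ is a Borel subset of $C(\R^2)$. It is invariant under time translations. Letting $E\to\infty$ in Proposition \ref{prop-stab} shows that $u\mapsto u(0)$ is injective on $\mathcal G$. Let $\Sigma$ be the image of this map, and set $\psi(t)u(0)=u(t)$ for $u\in\mathcal G$. By the Lusin--Souslin theorem, $\Sigma$ and $\psi(t)$ are Borel. The group law follows from the translation invariance of $\mathcal G$.

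If $X$ is as in the second item, then $X\in\mathcal G$ almost surely, by Proposition \ref{prop-reg} and the Borel--Cantelli lemma. This proves the second item. Applying it to the solution of Proposition \ref{prop-ex} gives $\rho(\Sigma)=1$ and $\psi(t)_*\rho=\rho$, which is the first item.

For the third, the two propositions give, for large $E$ and $L\ge R^3$,
$$
\Prob\Big(\sup_{|t|\le T,\ |x|\le R^{1/3}}|u_L-u|>R^{-1/20}\Big)\le\frac2R+\Prob\Big(\sup_{|x|\le R^2}|f_L-f|>R^{-1}\Big).
$$
Letting $L\to\infty$ and then $E\to\infty$ gives convergence in probability. For the rate, take $E=\lfloor\min(\varepsilon/2,1/3)\log L\rfloor$. The Borel--Cantelli lemma then gives the almost sure convergence.
\end{proof}

\section{Proofs of the estimates}

\subsection{Regularity}

\begin{proof}[Proof of Proposition \ref{prop-reg}]
Apply Lemma \ref{lem-incr} and Markov's inequality with $r=E+\log\an k$. The bound \eqref{R1} fails for a given $k$ with probability at most $(Cr^{-p/2})^r\le e^{-3r}$. The sum over $k$ is $O(R^{-3})$.

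Next, fix $t$ and $S\subset\Z\cap[-2R^2,2R^2]$. The corresponding blocks lie in an interval of length $R^3-1$. We use $e^{\gamma(q-\log^2E)_+}\le1+e^{-\gamma\log^2E}e^{\gamma q}$, expand the product, and apply Lemma \ref{lem-prod}:
$$
\E\exp\Big(\gamma\sum_{k\in S}Q_k(X(t))\Big)\lesssim\big(1+Ce^{-\gamma\log^2E}\big)^{ND|S|}\le2^{|S|}.
$$
The last inequality holds because $ND$ is bounded by a power of $E$. Therefore
\begin{equation}\label{half}
\sum_{k\in S}Q_k(X(t))\le\tfrac12(E+h(S))\log E
\end{equation}
fails with probability $O(2^{|S|}E^{-\gamma(E+h(S))/2})$. A set $S$ is determined by its minimum and its gaps, so
$$
\sum_S2^{|S|}E^{-\gamma h(S)/2}\lesssim R^2\sum_{n\ge0}\Big(2\sum_{g\ge1}(1+g)^{-\frac\gamma2\log E}\Big)^n\lesssim R^2 .
$$
Outside an event of probability $O(R^3E^{-\gamma E/2})=O(R^{-3})$, the bound \eqref{half} thus holds for all $S$ and all $t\in R^{-1}\Z\cap[-T,T]$.

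If \eqref{R1} holds, each $Q_k(X(t))$ with $|k|\le2R^2$ varies by at most $E^CR^{-1/6}\le\log2$ over a time $R^{-1}$. By \eqref{h}, the sum over $S$ varies by at most $h(S)+1$. This gives \eqref{R2}.
\end{proof}

\subsection{The Morawetz estimate}

For a solution $u$, we measure the peaks near the block $J_k$ by
$$
\Lambda_k(t)=\sup\big\{|u(t,x)|^{p-1}:\ x\in\tilde J_k,\ |u(t,x)|>2H_0\big\},
$$
with $\sup\emptyset=0$.

\begin{proposition}\label{prop-mor}
If $E$ is large and $u$ is $(T,E)$-regular, then for all $S\subset\Z\cap[-R^2,R^2]$,
$$
\sum_{k\in S}\int_{-T}^T\Lambda_k(t)\,dt\le E^{-\sigma}(E+h(S)).
$$
\end{proposition}

We first introduce the objects used in the proof. Let
$$
v=\eta_{1/N}*u,\qquad b=\eta_{1/N}*F(u)-F(v),\qquad\omega(t,x)=\sup_{|y|\le1/N}|u(t,x-y)-u(t,x)| .
$$
The function $v$ is smooth in $x$ and $C^1$ in $t$, and $iv_t+v_{xx}=F(v)+b$. We have $|u-v|\le\omega$ and $|v_x|\lesssim N\omega$. When $F(u(x-y))$ is expanded around $v(x)$, the linear term has average zero against $\eta_{1/N}(y)$. Hence
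\begin{equation}\label{b}
|b|\lesssim(1+|v|+\omega)^{p-2}\omega^2 .
\end{equation}
Put $m=|v|^2$, $j=2\im(\bar vv_x)$ and $\Theta=4|v_x|^2+2P(m)$. A direct computation gives
\begin{gather}
m_t+j_x=2\im(\bar vb),\qquad j_t+\big(\Theta-m_{xx}+2\re(\bar vb)\big)_x=4\re(\bar bv_x),\label{cons}\\
m\Theta-j^2=m_x^2+2mP(m).\label{det}
\end{gather}

For $x\in[i/N,(i+1)/N)$, define
$$
e=1+N\sum_{|i'-i|\le1}q_{i'}(u(t)),\qquad e^*=N\sum_{|i'-i|\le1}\big(q_{i'}(u(t))-\log^2E\big)_+ .
$$
Then
\begin{equation}\label{e}
|v|^{p+1}+|v_x|^2+N^2\omega^2+|\Theta|\lesssim e\le4N\log^2E+e^*,\qquad\int_{J_k}e^*\le3\sum_{|k'-k|\le1}Q_{k'} .
\end{equation}
Everything below takes place in the region $|t|\le T$, $|x|\le\frac32R^2D$. There, \eqref{R2} with $|S|=1$ gives $Q_k\le E\log E$. Consequently
\begin{equation}\label{crude}
e\lesssim NE\log E,\qquad\omega\le C(\ell\log E)^{1/2}\le H_0 .
\end{equation}

At a fixed time, let $\mathcal B$ be the union of all open intervals of length at most $2\ell$ on which the mean of $m$ exceeds $m_-$. By continuity, $m\le m_-$ outside $\mathcal B$. An \emph{island} is a connected component $I$ of $\mathcal B$ that meets $\{|x|\le(R^2+5)D\}$. We write
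$$
\cE_I=\int_Ie,\qquad H_I=\sup_I|v| .
$$

Fix $\zeta\in C_c^\infty((0,1))$, not identically zero, with $0\le\zeta\le1$, and let
$$
g(z)=\int_0^z\zeta\Big(\frac{\log(z'/m_-)}{\sigma\log E}\Big)dz' .
$$
Thus $g$ vanishes on $[0,m_-]$, $g'$ is supported in $(m_-,m_+)$, and
\begin{equation}\label{g}
0\le g\le m_+,\qquad0\le g'\le1,\qquad|zg''(z)|\lesssim\frac1{\log E},\qquad\int_0^\infty g'(z)\frac{dz}z\gtrsim\log E .
\end{equation}
The Morawetz weight is
$$
a(t,x)=\int_{E^{-2}}^\ell g\big(\ms(t,x)\big)\,ds,\qquad\text{where}\quad\ms(t,x)=\frac1s\int_{x-s}^xm(t,y)\,dy .
$$
We associate with it the density
$$
\cD=a_tj+a_x\Theta+a_{xx}m_x+2a_x\re(\bar vb)+4a\re(\bar bv_x).
$$
If $s\le\ell$ and $\ms(x)>m_-$, then $[x-s,x]\subset\mathcal B$. Hence $a$, its derivatives and $\cD$ vanish outside $\mathcal B$. On an island, the integrals in $s$ that define them involve only points of that island.

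The proposition rests on two lemmas.

\begin{lemma}\label{lem-isl}
Every island $I$ satisfies
\begin{gather*}
|I|<\ell,\qquad\int_Im\le m_-|I|,\qquad N|I|\le\cE_I\le2\int_Ie^*\lesssim E\log E,\\
H_I\lesssim(E\log E)^{2/(p+3)}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem-coer}
Let $p\ge5$. Every island $I$ satisfies $\int_I|aj|\lesssim m_+\cE_I$ and
$$
\int_I\cD\ge c\,H_I^{(p+7)/2}\,\mathbf 1_{H_I>H_0}-Cm_+\cE_I\log E .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-isl}]
Let $I'$ be an interval of length at most $5\ell$ on which the mean of $m$ is at least $m_-/2$. By Jensen's inequality and \eqref{e},
$$
NE^\sigma|I'|\lesssim\int_{I'}e\le4N|I'|\log^2E+\int_{I'}e^* .
$$
For large $E$, this implies
\begin{equation}\label{dense}
N|I'|\le\int_{I'}e\le2\int_{I'}e^*\lesssim E\log E,\qquad|I'|\le C\ell E^{-\sigma}\log E<\ell/2 .
\end{equation}

A compact interval $I_0\subset\mathcal B$ can be covered by finitely many of the intervals defining $\mathcal B$, all meeting $I_0$, with no point in more than two of them. Their union is an interval of length at most $|I_0|+4\ell$, on which the mean of $m$ is at least $m_-/2$. By \eqref{dense}, an island cannot contain such an $I_0$ of length $\ell/2$. So $|I|<\ell$. Exhausting $I$ by compact intervals shows that the mean of $m$ on $I$ is at least $m_-/2$, so \eqref{dense} holds for $I$. This mean is at most $m_-$, since otherwise a slightly larger interval would lie in $\mathcal B$.

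Finally, $m\le m_-$ at the endpoints of $I$, and $m_-^{(p+3)/4}\le E$. Therefore
$$
H_I^{(p+3)/2}\le m_-^{(p+3)/4}+C\int_I|v|^{(p+1)/2}|v_x|\lesssim E+\cE_I .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-coer}]
By Lemma \ref{lem-isl},
\begin{equation}\label{j}
0\le a\le m_+\ell,\qquad\int_I|j|\lesssim(m_-|I|\,\cE_I)^{1/2}\le(m_-/N)^{1/2}\cE_I .
\end{equation}
Since $p\ge5$, we have $\ell^2m_-\le E^{1/5+1/3}\le N$. The first claim follows.

Write $y=x-s$. All integrals in $s$ below are over $[E^{-2},\ell]$. We have
$$
\partial_x\ms=\frac{m(x)-m(y)}s,\qquad\partial_t\ms=-\frac{j(x)-j(y)}s+\frac2s\int_y^x\im(\bar vb).
$$
Let $\kappa(x)=\int g'(\ms)\,ds/s$, so that $0\le\kappa\lesssim\log E$. Differentiating $a$ and using \eqref{det}, we find
$$
\cD=2\kappa\big(m_x^2+mP(m)\big)+\cD_1+\cD_2+\cD_3,
$$
with
\begin{align*}
\cD_1&=\int g'(\ms)\big[j(x)j(y)-m(y)\Theta(x)-m_x(x)m_x(y)\big]\frac{ds}s,\\
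\cD_2&=m_x(x)\int g''(\ms)\,\frac{(m(x)-m(y))^2}{s^2}\,ds,\\
\cD_3&=2j\int g'(\ms)\Big(\int_y^x\im(\bar vb)\Big)\frac{ds}s+2a_x\re(\bar vb)+4a\re(\bar bv_x).
\end{align*}

\emph{The size of $\kappa$.} Suppose that $x\in I$ and $m(x)\ge2m_+$. By \eqref{crude}, $|m_x|\le E^2$, so $\ms(x)\ge m_+$ at $s=E^{-2}$. At $s=\ell$ we have $\ms(x)\le m_-$, because $|I|<\ell$. Let $\Phi(z)=\int_0^zg'(z')\,dz'/z'$. Since $s\partial_s\ms=m(y)-\ms\ge-\ms$, we have $\partial_s\Phi(\ms)\ge-g'(\ms)/s$. Integrating in $s$ and using \eqref{g}, we obtain
\begin{equation}\label{kappa}
\kappa\ge\Phi(m_+)\gtrsim\log E\qquad\text{on }I\cap\{m\ge2m_+\}.
\end{equation}

\emph{The term $\cD_1$.} Since $|j|,|m_x|\le2|v||v_x|$, the bracket is $O(m(y)e(x)+m(x)e(y))$. Restrict $s$ to a dyadic range $[s',2s']$. If $g'(\ms(x))\ne0$, then $\int_y^xm\le2m_+s'$. For fixed $x$, the integral of $m(y)$ over the $y$ with this property is therefore at most $2m_+s'$. The same holds with $x$ and $y$ exchanged. There are $O(\log E)$ dyadic ranges, so
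\begin{equation}\label{D1}
\int_I|\cD_1|\lesssim m_+\cE_I\log E .
\end{equation}

\emph{The term $\cD_2$.} Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal function of $m_x\mathbf 1_I$. We claim that for $[y,x]\subset I$,
\begin{equation}\label{hardy}
(m(x)-m(y))^2\le4\big(\mathcal M(x)+\mathcal M(y)\big)\int_y^xm .
\end{equation}
Indeed, let $\delta=|m(x)-m(y)|>0$, and let $x_1\in\{x,y\}$ be the endpoint where $m$ is larger. Then $\delta\le s\mathcal M(x_1)$. On the subinterval of $[y,x]$ of length $\delta/(2\mathcal M(x_1))$ adjacent to $x_1$, we have $m\ge m(x_1)-\delta/2\ge\delta/2$. This proves \eqref{hardy}.

By \eqref{g}, \eqref{hardy} and the $L^2$ maximal inequality,
\begin{equation}\label{D2}
\int_I|\cD_2|\lesssim\frac1{\log E}\int\frac{ds}s\int_I|m_x(x)|\big(\mathcal M(x)+\mathcal M(x-s)\big)dx\lesssim\int_Im_x^2 .
\end{equation}
The final constant does not depend on $E$. By \eqref{kappa}, the main term thus absorbs the part of \eqref{D2} where $m\ge2m_+$. Where $m<2m_+$, we use $m_x^2\lesssim m_+e$ and $\kappa mP(m)\ge-Cm_+\log E$. Together with \eqref{D1} and Assumption \ref{assumV}, this gives
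\begin{equation}\label{mainterm}
\int_I(\cD-\cD_3)\ge\int_{I\cap\{m\ge2m_+\}}\big(m_x^2+m^{(p+3)/2}\big)-Cm_+\cE_I\log E .
\end{equation}
By \eqref{param} and $p\ge5$, we have $H_0^2\ge4m_+$. If $H_I>H_0$, then $m$ takes every value between $2m_+$ and $H_I^2$ on $I$. The integral on the right of \eqref{mainterm} is then at least
\begin{equation}\label{peak}
2\int_{I\cap\{m\ge2m_+\}}|m_x|\,m^{(p+3)/4}\ge2\int_{2m_+}^{H_I^2}z^{(p+3)/4}dz\gtrsim H_I^{(p+7)/2}.
\end{equation}

\emph{The term $\cD_3$.} Let $H=\max(H_I,H_0)$. Since $p\ge5$, Lemma \ref{lem-isl} gives $H\le E^{1/3}$. On $I$, by \eqref{b}, \eqref{e} and \eqref{crude},
$$
|b|\lesssim H^{p-2}N^{-2}e,\qquad|a_x|\lesssim H^2\log E,\qquad|v_x|\lesssim(NE\log E)^{1/2}.
$$
Also $\int_I|j|\lesssim(m_-\ell E\log E)^{1/2}$, by \eqref{j}. Estimating the three terms of $\cD_3$ in order, we get
$$
\int_I|\cD_3|\lesssim\Big((m_-\ell E)^{1/2}H+H^3+m_+\ell(NE)^{1/2}\Big)\frac{H^{p-2}\cE_I}{N^2}\log^2E .
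$$
As $N\ell$ is comparable to $E$, each term in the bracket is $O(m_+\ell^{1/2}E)$. Using $\ell^{5/2}\le H_0\le H$, we arrive at
$$
\int_I|\cD_3|\lesssim m_+\ell^{5/2}H^{p-2}\,\frac{\cE_I}E\log^2E\le m_+H^{p-1}\,\frac{\cE_I}E\log^2E .
$$
If $H_I\le H_0$, then $H^{p-1}=E^{1-\sigma}$ and this is at most $m_+\cE_I$. If $H_I>H_0$, we use $\cE_I\lesssim E\log E$ and the second inequality of \eqref{param}. The bound becomes $O(E^{-2\sigma}H_I^{(p+7)/2}\log^3E)$, which is absorbed by \eqref{peak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mor}]
Let $k\in S$, and suppose that $|u(t,x)|>2H_0$ at some $x\in\tilde J_k$. By \eqref{crude}, $|v|\ge|u|/2>H_0\ge m_-^{1/2}$ there. So $x$ belongs to an island $I$ with $H_I>H_0$, and $|u(t,x)|\le2H_I$. If $p<5$, this contradicts Lemma \ref{lem-isl} and the choice of $\sigma$, so $\Lambda_k=0$. From now on $p\ge5$. We have shown that
\begin{equation}\label{Lam}
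\Lambda_k(t)\lesssim H_0^{-(9-p)/2}\sum_{I\cap\tilde J_k\ne\emptyset}H_I^{(p+7)/2}\,\mathbf 1_{H_I>H_0}.
\end{equation}
Each island meets at most four of the sets $\tilde J_k$.

Choose a smooth function $0\le\chi\le1$ with $|\chi'|+|\chi''|\lesssim1/D$. We take it equal to $1$ on the blocks whose index is within $2$ of $S$, and supported in those whose index is within $3$ of $S$. Let $G(t)=\int\chi aj\,dx$. By \eqref{cons} and integration by parts,
$$
G'=\int\chi\cD+\int\chi'\big(a\Theta+2a\re(\bar vb)+2a_xm_x\big)+\int\chi''am_x .
$$
The integrands vanish outside the islands that meet the support of $\chi$. The sums below run over these islands.

By \eqref{b}, \eqref{e}, \eqref{crude} and \eqref{g}, the factors multiplying $\chi$, $\chi'$ and $\chi''$ are bounded by $E^{C_1}$, where $C_1$ depends only on $p$. We now fix $d=\max(6p^2,C_1+1)$. Let $\chi_I$ be the value of $\chi$ at the midpoint of $I$. Since $|\chi-\chi_I|\lesssim\ell/D$ on $I$ and $|I|\le\cE_I$,
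$$
G'\ge\sum_I\chi_I\int_I\cD-C\sum_I\cE_I .
$$
By Lemma \ref{lem-isl}, \eqref{e}, and \eqref{R2} applied to translates of $S$,
$$
\sum_I\cE_I\lesssim\sum_{|n|\le5}\ \sum_{k\in S}Q_{k+n}\lesssim(E+h(S))\log E .
$$
We have $\chi_I=1$ for the islands in \eqref{Lam}. Lemma \ref{lem-coer} therefore gives
\begin{gather*}
H_0^{(9-p)/2}\sum_{k\in S}\Lambda_k(t)\lesssim G'(t)+Cm_+(E+h(S))\log^2E,\\
|G(t)|\lesssim m_+(E+h(S))\log E .
\end{gather*}
Integrating over $[-T,T]$ and using \eqref{param}, we obtain the bound $CE^{-2\sigma}(E+h(S))\log^2E$. For large $E$ this is at most $E^{-\sigma}(E+h(S))$.
\end{proof}

\subsection{Stability}

We turn to Proposition \ref{prop-stab}. By the symmetry $u(t)\mapsto\bar u(-t)$, we may restrict to $t\in[0,T]$. Let $0\le\chi_0\le1$ be a $1$-Lipschitz cut-off, equal to $1$ for $|x|\le R^2$ and to $0$ for $|x|\ge2R^2$. The difference $w=u-\tilde u$ solves
$$
iw_t+w_{xx}=\alpha w+\beta\bar w+\phi,
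$$
where
$$
(\alpha,\beta)=\chi_0\int_0^1(\partial_zF,\partial_{\bar z}F)(\tilde u+sw)\,ds,\qquad\phi=(1-\chi_0)\big(F(u)-F(\tilde u)\big).
$$
The coefficient $\alpha$ is real. Let $W_0(x)=\an{x/R}^{-4}$. From \eqref{R1} and the hypothesis on $w(0)$,
\begin{equation}\label{coef}
\|\alpha\|_{\mathcal C([0,T]\times\R)}+\|\beta\|_{\mathcal C([0,T]\times\R)}\lesssim E^{p^2},\qquad\|\phi(t)\|_{L^2(W_0)}+\|w(0)\|_{L^2(W_0)}\lesssim R^{-1/2}.
\end{equation}

For $|k|\le R^2$, let $\Lambda_k^*$ be $C_2$ times the sum of the functions $\Lambda_k$ of $u$ and of $\tilde u$. For other $k$, let $\Lambda_k^*=0$. If the constant $C_2$ is large enough, then for all $k$,
\begin{equation}\label{beta}
2|\beta|\le C_2E^{1-\sigma}+\Lambda^*_k\quad\text{on }\tilde J_k,\qquad\Lambda_k^*\lesssim E^{p^2}.
\end{equation}
Put $\theta=4C_2E^{-\sigma}$. By Proposition \ref{prop-mor} and the monotonicity of $h$,
\begin{equation}\label{reward}
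\sum_{k\in S}\int_0^T\Lambda_k^*\le\frac\theta2(E+h(S))\qquad\text{for every finite }S\subset\Z .
\end{equation}
We define
$$
\Psi_k(t)=\max_{S\ni k}\Big(\sum_{k'\in S}\int_0^t\Lambda^*_{k'}-\theta h(S)\Big).
$$
It suffices to consider $S\subset\{k\}\cup[-R^2,R^2]$, so this is a maximum of finitely many Lipschitz functions. Let $\Psi(t,x)=\Psi_k(t)$ for $x\in J_k$. For dyadic $M\ge D$, set
$$
W=W_0e^{-\Psi},\qquad W_M=W_0e^{-\eta_M*\Psi},\qquad\|\cdot\|_M=\|\cdot\|_{L^2(W_M)}.
$$
Note that $\Psi$ is averaged over the \emph{length} $M$. This is the order of the distance that waves of frequency $M$ travel in unit time.

Let $\Pi_{\le M}$ be the Fourier multiplier with symbol $\varphi(\xi/M)$, where $\varphi$ is smooth, real, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Pi_D=\Pi_{\le D}$, and $\Pi_M=\Pi_{\le M}-\Pi_{\le M/2}$ for dyadic $M>D$. The functions $w_M=\Pi_Mw$ satisfy
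\begin{equation}\label{wM}
i\partial_tw_M+\partial_x^2w_M=\alpha w_M+\beta\bar w_M+\phi_M,\qquad\phi_M=[\Pi_M,\alpha]w+[\Pi_M,\beta]\bar w+\Pi_M\phi .
\end{equation}
By \eqref{R1}, for $M>D$,
\begin{equation}\label{high}
|w_M(t,x)|\lesssim(E+\log\an x)^pM^{-1/3}.
\end{equation}
Also by \eqref{R1}, these functions and their derivatives grow at most like powers of $\log\an x$, which justifies the integrations by parts below. The quantity we estimate is
$$
Y(t)=\sum_{D\le M\le R}\|w_M(t)\|_M^2 .
$$
The argument is split into three lemmas.

\begin{lemma}\label{lem-w}
For dyadic $D\le M\le R$, we have $e^{-\theta E}W_0\le W_M\le W_0$, $M^{-\theta}W\le W_M\le M^\theta W$, and
\begin{gather*}
|\partial_xW_M|\lesssim E^{1-\sigma}M^{-1}W_M,\qquad|\partial_x^2W_M|\lesssim W_M,\\
0\le-\partial_tW_M\lesssim E^{p^2+1}W_M,\qquad\partial_tW_D+2|\beta|W_D\le C_2E^{1-\sigma}W_D,
\end{gather*}
the last line for almost every $t$. On $L^2(W_0)$, $L^2(W)$ and $L^2(W_M)$, the convolution with a kernel $K$ has norm $O(\int|K(y)|\an y^3dy)$.
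\end{lemma}

\begin{lemma}\label{lem-comm}
We have $\sum_{D\le M\le R}\|\phi_M\|_M^2\le Y+R^{-2/7}$.
\end{lemma}

\begin{lemma}\label{lem-en}
For $t\in[0,T]$, we have $Y(t)\le e^{CE^{1-\sigma}}\big(Y(0)+R^{-2/7}\big)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-w}]
The choice $S=\{k\}$ shows that $\Psi_k\ge0$. If $S$ is a maximiser, \eqref{reward} gives $\Psi_k\le\frac\theta2(E-h(S))$. Hence $\Psi_k\le\theta E$ and $h(S)\le E$, and then $|S|\lesssim E$ by \eqref{h}. Let $t<t'$. Using a maximiser at time $t$ for the lower bound, and one at time $t'$ for the upper bound, we get
$$
\int_t^{t'}\Lambda_k^*\le\Psi_k(t')-\Psi_k(t)\lesssim E^{p^2+1}(t'-t).
$$
This gives the bounds on $\partial_tW_M$. For $x\in J_k$, the value $\eta_D*\Psi(x)$ is an average of the $\Psi_{k'}$ with $|k'-k|\le1$, and $x\in\tilde J_{k'}$ for each such $k'$. The inequality for $W_D$ thus follows from \eqref{beta}.

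Adding $k'$ to a maximiser for $\Psi_k$ and using \eqref{h}, we find $\Psi_{k'}\ge\Psi_k-\theta\log(1+|k-k'|)$. Therefore
$$
|\Psi(t,x)-\Psi(t,y)|\le\theta\log\big(2+|x-y|/D\big).
$$
It follows that $|\eta_M*\Psi-\Psi|\le\theta\log M$, and that $|\partial_x^n(\eta_M*\Psi)|\lesssim\theta M^{-n}\log M$ for $n=1,2$. Since $\theta\log M\lesssim E^{1-\sigma}$ and $M\le R$, the remaining pointwise bounds follow. Finally, for each of the three weights, the ratio of its values at $x$ and $y$ is $O(\an{x-y}^5)$. Young's inequality gives the last statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-comm}]
We claim that for $D\le M\le R$ and all dyadic $M'\ge D$,
$$
\|[\Pi_M,\alpha]w_{M'}\|_{L^2(W)}\lesssim E^{p^2}\max(M,M')^{-1/3}\|w_{M'}\|_{L^2(W)},
$$
and similarly for $[\Pi_M,\beta]\bar w_{M'}$. If $M'\le8M$, this follows from $|\alpha(x-y)-\alpha(x)|\lesssim E^{p^2}|y|^{1/3}$ and Lemma \ref{lem-w}. If $M'\ge16M$, the Fourier supports show that the commutator equals $\Pi_M((\alpha-\Pi_{\le M'/8}\alpha)w_{M'})$. We then use $|\alpha-\Pi_{\le M'/8}\alpha|\lesssim E^{p^2}M'^{-1/3}$.

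For $M'\le R$, passing from $W$ to $W_M$ and $W_{M'}$ costs a factor $\max(M,M')^\theta$. For large $E$ we have $\max(M,M')^{\theta-1/3}\le(MM')^{-1/8}$. For $M'>R$, \eqref{high} gives $\|w_{M'}\|_{L^2(W)}\lesssim E^pR^{1/2}M'^{-1/3}$. Summing over $M'$ and using \eqref{coef} for $\phi$, we obtain
$$
\|\phi_M\|_M\lesssim E^{p^2}(MD)^{-1/8}Y^{1/2}+E^{p^2+p}R^{\theta-1/6}.
$$
We square and sum over the $O(E)$ values of $M$. Since $D\ge E^{6p^2}$ and $\theta\to0$, the lemma follows for large $E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-en}]
Since $\alpha$ is real, \eqref{wM} gives
$$
\frac d{dt}\|w_M\|_M^2=\int\partial_tW_M|w_M|^2+2\int\partial_xW_M\im(\bar w_M\partial_xw_M)+2\im\int W_M\big(\beta\bar w_M^2+\phi_M\bar w_M\big).
$$
By Lemma \ref{lem-w}, $\|\partial_xw_M\|_M\lesssim M\|w_M\|_M$. The second integral and the term with $\phi_M$ are therefore $O(Z_M)$, where
$$
Z_M=E^{1-\sigma}\|w_M\|_M^2+\|\phi_M\|_M^2 .
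$$
For $M=D$, the sum of the two other terms is at most $C_2Z_D$, again by Lemma \ref{lem-w}.

For $M>D$, the first integral is non-positive. We show that the term with $\beta$ is a time derivative up to $O(Z_M)$. Let $y_M=\partial_x^{-1}w_M$, where $\partial_x^{-1}$ is smoothly cut off to frequencies comparable to $M$. Then $\partial_xy_M=w_M$, and $z_M=i\partial_ty_M+\partial_x^2y_M$ is obtained by applying the same multiplier to the right-hand side of \eqref{wM}. Thus
$$
\|y_M\|_M\lesssim M^{-1}\|w_M\|_M,\qquad\|z_M\|_M\lesssim M^{-1}\big(E^{p^2}\|w_M\|_M+\|\phi_M\|_M\big).
$$
Extend $\beta$ to be constant in time before $0$ and after $T$. Let $\beta_M$ be its mollification at scale $M^{-1}$ in $t$ and $M^{-1/2}$ in $x$, and let $\Gamma_M=W_M\bar\beta_M$. By \eqref{coef}, Lemma \ref{lem-w} and $M\ge E^{6p^2}$,
\begin{gather*}
|\beta-\beta_M|\lesssim E^{p^2}M^{-1/6}\le1,\\
|\Gamma_M|\lesssim E^{p^2}W_M,\qquad|\partial_t\Gamma_M|+|\partial_x^2\Gamma_M|\lesssim E^{p^2}MW_M .
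\end{gather*}
The equation for $y_M$ and two integrations by parts give
$$
2\int\Gamma_Mw_M^2=i\frac d{dt}\int\Gamma_My_M^2+\int\big(\partial_x^2\Gamma_M-i\partial_t\Gamma_M\big)y_M^2-2\int\Gamma_My_Mz_M .
$$
The last two integrals are $O(Z_M)$. Hence
$$
2\im\int W_M\beta\bar w_M^2=-\frac d{dt}\re\int\Gamma_My_M^2+O(Z_M).
$$

Now set $\tilde Y=Y+\sum_{D<M\le R}\re\int\Gamma_My_M^2$. We have $|\tilde Y-Y|\le CE^{p^2}D^{-2}Y\le Y/2$. By the above and Lemma \ref{lem-comm},
$$
\tilde Y'\lesssim\sum_MZ_M\lesssim E^{1-\sigma}\tilde Y+R^{-2/7}.
$$
Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stab}]
By \eqref{coef} and Lemma \ref{lem-w}, $Y(0)\lesssim ER^{-1}$. Lemma \ref{lem-en} and the bound $W_M\ge e^{-\theta E}W_0$ then give
$$
\sum_{D\le M\le R}\|w_M(t)\|_{L^2(W_0)}\le e^{CE^{1-\sigma}}R^{-1/7}.
$$
By \eqref{high}, the frequencies $M>R$ contribute $O(E^pR^{-1/6})$ to the $L^2$ norm of $w(t)$ on $\{|x|\le R^{1/3}+1\}$. That norm is therefore at most $e^{CE^{1-\sigma}}R^{-1/7}$.

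On a unit interval, $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{2/5}\|f\|_{C^{1/3}}^{3/5}$. With \eqref{R1}, this yields for $|x|\le R^{1/3}$ and large $E$
$$
|w(t,x)|\le e^{CE^{1-\sigma}}R^{-2/35}\le R^{-1/20},
$$
since $R=e^E$.
\end{proof}

\end{document}
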